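\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Median eigenvalues of graphs with given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\maketitle

\begin{abstract}
Mohar proved that the median eigenvalues of a graph are at most $\sqrt2$ in absolute value if its maximum degree is 3, and at most $\sqrt d$ if its average degree is $d$. We show that the first bound holds for all graphs of average degree at most 3, and that the second can be lowered to $\sqrt{d-1}$ for every integer $d\ge57$. Both results are sharp, the latter whenever $d-1$ is a prime power. This proves a conjecture of Acharya, Jiang and Zhang for all but finitely many integers $d$. Their conjecture was made for all real $d\ge2$, and in that form we disprove it. For graphs of maximum degree $d$, where the bound $\sqrt{d-1}$ was known for $d\ge75$, we obtain it for $d\ge41$.
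\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$ whose adjacency matrix $A$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. In the H\"uckel model of a molecule, the highest occupied and the lowest unoccupied orbital correspond to the \DEF{median eigenvalues} $\lambda_H$ and $\lambda_L$, with $H=\lfloor\frac{n+1}2\rfloor$ and $L=\lceil\frac{n+1}2\rceil$. This led Fowler and Pisanski \cite{FP} to study the \DEF{HL-index}
$$R(G)=\max\{|\lambda_H|,|\lambda_L|\}.$$
Write $\Delta(G)$ for the maximum degree and $\bar d(G)=2|E(G)|/n$ for the average degree. Mohar \cite{Mo} considered the quantities
$$R(d)=\sup\{R(G)\mid\Delta(G)\le d\}\qquad\textrm{and}\qquad\widehat R(d)=\sup\{R(G)\mid\bar d(G)\le d\}.$$
He proved that $R(3)=\sqrt2$ and that $R(d)\le\widehat R(d)\le\sqrt d$, and he observed that incidence graphs of projective planes give $R(d)\ge\sqrt{d-1}$ when $d-1$ is a prime power. He expected $\sqrt{d-1}$ to be the right bound for $R(d)$, and asked whether $R(d)=\widehat R(d)$ for all integers $d$.

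Much more is now known about the maximum degree. Acharya, Jeter and Jiang \cite{AJJ} showed that the Heawood graph is the only connected subcubic graph with $R(G)>1$. Mohar and Tayfeh-Rezaie \cite{MT} proved the bound $\sqrt{d-1}$ for bipartite graphs. Acharya, Jiang and Zhang \cite{AJZ} proved that $\lambda_H\le\sqrt{d-1}$ if $\Delta(G)=d\ge3$, and that $\lambda_L\ge-\sqrt{d-1}$ if, in addition, $G$ is triangle-free, or $d-1$ is a square, or $d\ge75$.

For the average degree, it is conjectured in \cite{AJZ} that $\widehat R(d)\le\sqrt{d-1}$ for every real $d\ge2$. The argument given there for the case when $d-1$ is a perfect square needs only the average degree. For other values of $d$ we know of no bound on $\widehat R(d)$ better than $\sqrt d$. In the sparse case, Chen, Wang and Zhang \cite{CWZ} proved that $R(G)\le\sqrt2$ if $\Delta(G)\le4$ and all subgraphs of $G$ have average degree at most $8/3$.

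Here we prove that $\widehat R(d)\le\sqrt{d-1}$ for all integers $d\ge57$ and that $R(d)\le\sqrt{d-1}$ for all integers $d\ge41$ (Theorem \ref{thm:general}). We also show that $\widehat R(3)=\sqrt2$ (Theorem \ref{thm:three}). Section \ref{sect:real} treats real values of $d$, for which the conjecture of \cite{AJZ} is false, but holds for large $d$ up to an error smaller than $1/d$. Finitely many integers remain unsettled; they are listed in Section \ref{sect:open}.

\section{The general case}
\label{sect:general}

\begin{theorem}
\label{thm:general}
Let $d$ be an integer.

{\rm (a)} If $d\ge57$, then $\widehat R(d)\le\sqrt{d-1}$. If moreover $d-1$ is a prime power, then $R(d)=\widehat R(d)=\sqrt{d-1}$.

{\rm (b)} If $d\ge41$, then $R(d)\le\sqrt{d-1}$.
\end{theorem}

The overall plan is taken from \cite{AJZ}. The eigenvalues of a counterexample must cluster around $\pm\sqrt{d-1}$, and this makes the product of the nonzero eigenvalues of $A^2-(d-1)I$ too small to be a nonzero integer. In \cite{AJZ}, following \cite{DHK}, the clustering is derived from the fourth moment and the bound $|\lambda_i|\le d$. That bound is not available when only the average degree is given. Our main new tool, Lemma \ref{lem:moment}, is a substitute for the fourth moment that allows arbitrary degrees.

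Throughout this section, $q=d-1$ and $s=\sqrt q$. Let $x_1,\dots,x_n$ be the eigenvalues of $A$ or of $-A$, and let $\av f=\frac1n\sum_if(x_i)$. A real number $x$ is called \DEF{low} if $x<-s$. We put $\chi(x)=1$ if $x$ is low and $\chi(x)=-1$ otherwise. Note that $R(G)=\max\{\lambda_H,-\lambda_L\}$. So if $R(G)>s$, the sign can be chosen so that at least half of the $x_i$ are at most $-R(G)$, and then $\av\chi\ge0$.

We shall use three more functions of $x$:
$$y=x^2-q,\qquad z=x+s\chi,\qquad Z=(x-s)^2-2q(1+\chi).$$
If $x$ is low, then $z<0$, $y=|z|(2s+|z|)$ and $Z=4s|z|+z^2$. Otherwise $z\ge-2s$, $y=z(2s+z)$ and $Z=z^2$. From $\av x=0$ and $\av{x^2}=\bar d=\bar d(G)$ we get
\begin{equation}
\av z=s\av\chi\qquad\textrm{and}\qquad\av Z=1-(d-\bar d)-2q\av\chi.
\label{eq:means}
\end{equation}
Finally, let $c=ds$, and let $h$ be the following one-sided version of Huber's loss function:
$$h(y)=\max_{t\le1}\,(ty-ct^2)=\begin{cases}y^2/(4c)&\textrm{if }y\le2c,\\ y-c&\textrm{if }y\ge2c.\end{cases}$$

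\begin{lemma}
\label{lem:moment}
If $d\ge57$ is a real number and $\bar d\le d$, then $\av{h(y)}\ge1-\frac1s-(d-\bar d)$.
\end{lemma}

\begin{proof}
Let $M=A^2-qI$, and let $T$ be a symmetric matrix whose eigenvalues are at most 1. In an orthonormal eigenbasis of $M$, the diagonal entries $t_i$ of $T$ satisfy $t_i\le1$ and $\sum t_i^2\le\tr(T^2)$. Hence
\begin{equation}
n\av{h(y)}\ge\tr(TM)-c\tr(T^2).
\label{eq:trace}
\end{equation}

We construct $T$ from the paths of length two. Let $a_v$ be the degree of the vertex $v$, and suppose that numbers $w_v,\tau_v$ have been chosen so that
\begin{equation}
w_v\ge\tfrac23,\qquad a_v-1\le qw_v,\qquad\tau_v+\frac{a_v}{dw_v}\le1.
\label{eq:weights}
\end{equation}
Give each ordered path $P=uvu'$ ($u\ne u'$) the weight $t_P=(dq\,w_v\sqrt{w_uw_{u'}}\,)^{-1}$. Let $T_{uu'}$ be the total weight of such paths from $u$ to $u'$, and let $T_{uu}=\tau_u$. For any real numbers $b_1,\dots,b_a$ we have $\sum_{i\ne j}b_ib_j\le(a-1)\sum_ib_i^2$. Thus every vector $f$ satisfies
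$$f^{\mathsf T}Tf\le\sum_u\tau_uf_u^2+\sum_v\frac{a_v-1}{dq\,w_v}\sum_{u\sim v}\frac{f_u^2}{w_u}\le\sum_u\Bigl(\tau_u+\frac{a_u}{dw_u}\Bigr)f_u^2\le\sum_uf_u^2,$$
and (\ref{eq:trace}) applies.

If $P_1,\dots,P_j$ are all the paths of length two from $u$ to $u'$, then $M_{uu'}=j$. As $ct_P\le\frac9{4s}<1$ for every $P$, we have
$$T_{uu'}(M_{uu'}-cT_{uu'})=\sum_{i,i'}t_{P_i}(1-ct_{P_{i'}})\ge\sum_i(t_{P_i}-ct_{P_i}^2).$$
Put $S_v=\sum_{u\sim v}w_u^{-1/2}$. Using $S_v^2/w_v\ge2dS_v-d^2w_v$, the conditions (\ref{eq:weights}), and the inequality between the arithmetic and geometric means, we obtain
\begin{align*}
\sum_Pt_P&=\frac1{dq}\sum_v\Bigl(\frac{S_v^2}{w_v}-\sum_{u\sim v}\frac1{w_uw_v}\Bigr)\ge\frac1{dq}\sum_v\Bigl(\frac{2da_v}{\sqrt{w_v}}-d^2w_v-\frac{a_v}{w_v^2}\Bigr),\\
c\sum_Pt_P^2&\le\frac1{sdq}\sum_v\frac{a_v-1}{w_v^2}\sum_{u\sim v}\frac1{w_u^2}\le\frac1{sd}\sum_v\sum_{u\sim v}\frac1{w_vw_u^2}\le\frac1{sd}\sum_v\frac{a_v}{w_v^3}.
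\end{align*}
Since $M_{vv}=a_v-q$, the right side of (\ref{eq:trace}) is therefore at least $\sum_vF(a_v,w_v,\tau_v)$, where
$$F(a,w,\tau)=\frac{2a}{q\sqrt w}-\frac{dw}q-\frac a{dqw^2}-\frac a{sdw^3}+\tau(a-q)-c\tau^2.$$

Let $\sigma=\frac{2d+1}{sd}$, so that $\frac2s\le\sigma\le1$. It suffices to find, for every $a\ge0$, numbers $w,\tau$ that satisfy (\ref{eq:weights}) and
$$F(a,w,\tau)\ge\ell(a):=1-\frac1s+\sigma\,\frac{a-d}q.$$
There are three cases. In the numerical estimates we use $d\ge57$ and $s\ge7.48$.

Suppose first that $\frac23\le\frac{a-1}q\le3$. Take $w=\frac{a-1}q$ and $\tau=\frac{w-1}{dw}$; the last two conditions in (\ref{eq:weights}) then hold with equality. With $\xi=(w-1)^2/w$ we have
$$F=2\sqrt w+\frac2{q\sqrt w}-\frac{dw}q+\frac1d-\frac2{dw}-\Bigl(\frac1{dq}+\frac sd\Bigr)\frac1{w^2}-\frac1{sdw^3}+\Bigl(\frac qd-\frac s{dw}\Bigr)\xi.$$
At $w=1$ this function has value $1-\frac1s$ and derivative $\sigma$, so its tangent there is $\ell(a)$. The function $w^{-1/2}$ lies above its tangent at $w=1$. The functions $-2\sqrt w$, $w^{-1}$, $w^{-2}$ and $w^{-3}$ exceed their tangents by
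$$(\sqrt w-1)^2\le\frac{w+1}8\,\xi,\qquad\xi,\qquad\Bigl(2+\frac1w\Bigr)\xi,\qquad\Bigl(3+\frac2w+\frac1{w^2}\Bigr)\xi\le9\xi,$$
respectively. Since $\frac1{dq}+\frac sd\le\frac1s$, it follows that
$$F-\ell(a)\ge\Bigl(1-\frac3d-\frac9{sd}\Bigr)\xi-\Bigl(\frac{w+1}8+\frac{2+2/w}s\Bigr)\xi.$$
The first bracket exceeds $0.92$. The second is convex in $w$ and is less than $0.88$ at $w=\frac23$ and at $w=3$. Hence $F\ge\ell(a)$.

Next, suppose that $\frac{a-1}q<\frac23$. Take $w=\frac23$ and $\tau=\frac{a-q}{2c}$. Then $\frac a{dw}\le1+\frac1{2d}$ and $\tau\le-\frac{q/3-1}{2ds}\le-\frac1{2d}$, so (\ref{eq:weights}) holds. With $\delta=1-a/q\in(0,1]$ we have
$$F=(1-\delta)\Bigl(\sqrt6-\frac9{4d}-\frac{27q}{8sd}\Bigr)-\frac{2d}{3q}+\frac{sq}{4d}\,\delta^2\qquad\textrm{and}\qquad\ell(a)\le1-\frac{1+2\delta}s.$$
Therefore
$$F-\ell(a)\ge0.245\,s\,\delta^2-\Bigl(2.41-\frac{5.375}s\Bigr)\delta+0.731-\frac{2.375}s.$$
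The discriminant of this quadratic in $\delta$ is $(2.41-5.375/s)^2-0.98\,(0.731s-2.375)$. It is less than $-0.1$ at $s=7.48$ and decreases as $s$ grows, so $F>\ell(a)$.

Finally, suppose that $\frac{a-1}q>3$. Let $\alpha=a/q>3$, and take $w=\frac43\alpha$ and $\tau=\frac3d$. Then (\ref{eq:weights}) holds, and
\begin{align*}
F&=\sqrt{3\alpha}-\frac{4d\alpha}{3q}-\Bigl(\frac9{16d\alpha}+\frac{27q}{64sd\alpha^2}\Bigr)+\frac{3q(\alpha-1)}d-\frac{9s}d\\
&\ge3-1.36\,\alpha-0.01+2.94\,(\alpha-1)-1.2\ge\alpha\ge\ell(a).\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where $d$ has to be an integer. It recasts the product argument of \cite{AJZ} as a pointwise inequality, in the manner of Smyth's auxiliary functions \cite{Sm}. All logarithms are natural.

\begin{lemma}
\label{lem:integer}
Let $d$ be an integer. Let $E\ge16(s+1)(s+2)$ and $\frac{16}3\le k\le q$, put $\theta=1-(2s+\frac12)^2/E$, and assume that
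\begin{equation}
\theta k\Bigl(k-\frac1{2q}\Bigr)^2>4q.
\label{eq:criterion}
\end{equation}
Suppose that a function $\Gamma$ on $\{x_1,\dots,x_n\}$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\Gamma\ge4s|z|$ if $x$ is low;
\item[\rm(ii)] $\Gamma=z^2\bigl(1-(2s+z)^2/E\bigr)$ if $x$ is not low and $z\le2$;
\item[\rm(iii)] $k\Gamma\ge1+\log(kz^2)$ if $z>2$;
\item[\rm(iv)] $\av\Gamma\le\frac3{2k}-2q\av\chi$.
\end{itemize}
Then $\av\chi<0$.
\end{lemma}

\begin{proof}
Note that $\frac34\le\theta\le1$. We claim that if $x$ is not low and $z\ne0$, then
\begin{equation}
k\Gamma\ge1+\log(\theta kz^2).
\label{eq:log}
\end{equation}
For $z>2$ this follows from (iii). For $z\le\frac12$ we have $\Gamma\ge\theta z^2$, and we use the inequality $u\ge1+\log u$. For $\frac12\le z\le2$, the polynomial in (ii) satisfies
$$z\,\frac{d\Gamma}{dz}=2z^2\Bigl(1-\frac{(2s+z)(2s+2z)}E\Bigr)\ge\frac38\ge\frac2k.$$
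So $k\Gamma-2\log z$ is nondecreasing on this interval, and (\ref{eq:log}) extends to it from $z=\frac12$.

Let $k'=k-\frac1{2q}$, and put
$$c_-=-1-\log k'<0,\qquad c_+=\frac12\log\frac{4q}{\theta k}-\frac12>0.$$
Define $\psi=\frac k2\Gamma+\frac z{2s}+c_-$ if $x$ is low, and $\psi=\frac k2\Gamma+\frac z{2s}+c_+$ otherwise. If $x$ is low, then by (i),
$$\log y\le\log(2s|z|)+\frac{|z|}{2s}\le2sk'|z|+c_-+\frac{|z|}{2s}=2sk|z|+\frac z{2s}+c_-\le\psi.$$
If $x$ is not low and $y\ne0$, then $\log|y|\le\log(2s|z|)+\frac z{2s}\le\psi$ by (\ref{eq:log}). If $y=0$, then $\psi>0$, because $\psi(s)=c_+$ and $\psi(-s)=2kq-1+c_+$.

The product of the nonzero numbers $y(x_i)$ is, up to sign, a nonzero coefficient of the characteristic polynomial of the integer matrix $A^2-qI$. Its absolute value is at least 1, and hence $\av\psi\ge0$. On the other hand, (\ref{eq:means}) and (iv) give
$$\av\psi\le\frac34+\frac{c_++c_-}2-\Bigl(kq-\frac12+\frac{c_+-c_-}2\Bigr)\av\chi.$$
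The first two terms add up to $\frac14\log\frac{4q}{\theta kk'^2}$, which is negative by (\ref{eq:criterion}). The bracket is positive, so $\av\chi<0$.
\end{proof}

\begin{lemma}
\label{lem:Gamma}
Let $d\ge57$ be a real number and let $\bar d\le d$. Then the function $\Gamma=Z-\frac s{s+1}h(y)$ is nonnegative and satisfies {\rm(i)--(iv)} with $E=4d(s+1)$ and $k=\frac34(s+1)$.
\end{lemma}

\begin{proof}
By (\ref{eq:means}) and Lemma \ref{lem:moment}, $\av\Gamma\le1-\frac{s-1}{s+1}-2q\av\chi$, which is (iv). In the range of (ii) we have $y\le4s+4\le2c$. So (ii) holds, and it shows that $\Gamma\ge0$ there.

For $t\ge0$, let $\gamma(t)=t^2-\frac s{s+1}h(t(2s+t))$. Then $\Gamma=4s|z|+\gamma(|z|)$ if $x$ is low, and $\Gamma=\gamma(z)$ if $z>2$. It remains to show that $\gamma\ge0$ and that $k\gamma(t)\ge1+\log(kt^2)$ for $t>2$.

If $t(2s+t)\le2c$, then $(2s+t)^2\le4q+\frac43(s+t)^2\le\frac13(8c+16q)\le\frac34E$, since $s\ge7$. Thus $\gamma(t)\ge t^2/4$. For $t>2$, the number $u=kt^2$ exceeds 25, and so $u/4\ge1+\log u$.

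If $t(2s+t)>2c$, then $t\ge2s\ge\max\{14,k\}$ and $\gamma(t)=\frac{(t-q)^2+q}{s+1}$. Hence
$$k\gamma(t)\ge\tfrac34\bigl(t-\tfrac14\bigr)\ge1+3\log t\ge1+\log(kt^2)>0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In both parts we apply Lemma \ref{lem:integer} to $A$ and to $-A$. This gives $\av\chi<0$ for both signs, and hence $R(G)\le s$.

(a) Take $\Gamma$, $E$ and $k$ from Lemma \ref{lem:Gamma}. The required bounds on $E$ and $k$ are clear, so only (\ref{eq:criterion}) needs checking. The three factors
$$\theta=1-\frac{(2s+\frac12)^2}{4(s^2+1)(s+1)},\qquad\frac{k^3}q=\frac{27(s+1)^3}{64s^2},\qquad\Bigl(1-\frac1{2qk}\Bigr)^2$$
are increasing for $s\ge4$, so it is enough to consider $d=57$. There $\theta>0.876$ and $k>6.362$, and the left side of (\ref{eq:criterion}) exceeds $224.9$, while $4q=224$. The second statement follows from the projective plane examples of \cite{Mo}.

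(b) By (a) we may assume that $41\le d\le56$. Let $\Delta(G)\le d$, so that $|x_i|\le d$ for all $i$. Put $D=d+s$, and take
$$E=D^2+4,\qquad k=\frac{3E}{4sD+8},\qquad\Gamma=Z-\frac{y^2}E.$$
Since $D\ge4(s+2)$, the bound on $E$ holds. We have $k\le s+2\le q$. Moreover, $\frac E{sD+2}\ge\frac Ds-\frac2q=s+1+\frac1s-\frac2q$, which gives
\begin{equation}
k-\frac1{2q}\ge\frac34(s+1)>\frac{16}3.
\label{eq:k}
\end{equation}

Property (ii) is immediate, and (i) holds because $2s+|z|\le D$ for low $x$. On the interval $2\le z\le d-s$, the function $z^2(1-(2s+z)^2/E)$ is log-concave. It is at least 3 at the left end, and equals $4(d-s)^2/E\ge2$ at the right end. Thus $\Gamma\ge2$ there. As $z<49$ and $2k-\log k>8.9>1+2\log49$, we get (iii).

Counting paths of length two, and using convexity, we see that
$$n\av{y^2}=\tr\bigl((A^2-qI)^2\bigr)\ge\sum_v\bigl((a_v-q)^2+a_v(a_v-1)\bigr)\ge n\bigl(d^2-q-(2d+1)(d-\bar d)\bigr).$$
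Since $2d+1\le E$ and $1-\frac{d^2-q}E=\frac{2sD+4}E=\frac3{2k}$, property (iv) follows from (\ref{eq:means}).

It remains to verify (\ref{eq:criterion}). If $d\ge47$, then $\theta>0.93$ and $(s+1)^3>10.24\,q$, and (\ref{eq:k}) suffices. For $d=41,42,\dots,46$, the left side of (\ref{eq:criterion}) exceeds
$$160.03,\quad165,\quad170,\quad176,\quad181,\quad187,$$
respectively, while $4q=160,164,\dots,180$. (In the closest case, $d=41$, we have $k=5.584707\ldots$ and $\theta=0.922937\ldots$)
\end{proof}

\section{Sparse graphs ($\bar d\le3$)}

The estimates above are too weak for small $d$. For $d=3$ we use interlacing instead.

\begin{theorem}
\label{thm:three}
Every graph $G$ of average degree at most $3$ has $R(G)\le\sqrt2$. Hence $\widehat R(3)=R(3)=\sqrt2$.
\end{theorem}

Let $\nu(G)$ be either the number of eigenvalues of $G$ greater than $\sqrt2$, or the number of those less than $-\sqrt2$; the choice is fixed throughout the section. This parameter is additive over components, and it vanishes on the \DEF{short paths} $P_1$, $P_2$ and $P_3$. The interlacing theorem (see \cite{GR}) implies that
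\begin{equation}
\nu(G)\le\nu(G-S)+|S|\qquad\textrm{for every }S\subseteq V(G).
\label{eq:interlace}
\end{equation}
We shall also use Mohar's theorem that $R(3)=\sqrt2$, in the following form.

\begin{theorem}[Mohar \cite{Mo}]
\label{thm:Mohar}
If $G$ has order $n\ge1$ and $\Delta(G)\le3$, then $\nu(G)<n/2$.
\end{theorem}

Define
$$g(G)=|V(G)|+|E(G)|-5\nu(G).$$
Then $g(P_1)=1$, $g(P_2)=3$, $g(P_3)=5$ and $g(C_5)\ge0$.

\begin{lemma}
\label{lem:potential}
Every connected graph $G$ other than $C_5$ has $g(G)\ge1$.
\end{lemma}

The reductions below for vertices of degree 2, and the final step, are similar to those in \cite{CWZ}. The idea of suppressing such a vertex before taking a maximum cut comes from \cite{Mo}.

\begin{proof}
Let $G$ be a counterexample of smallest order $n$. For a nonempty set $S\subseteq V(G)$ that spans $e(S)$ edges, let
$$\cost(S)=\sum_{v\in S}(4-\deg v)+e(S).$$
By (\ref{eq:interlace}),
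\begin{equation}
g(G-S)\le g(G)+\cost(S)\le\cost(S).
\label{eq:cost}
\end{equation}
By minimality, every component of $G-S$ has $g\ge0$, with equality only for 5-cycles. In particular, if a short path $P_j$ is a component of $G-S$, then $\cost(S)\ge2j-1$. If equality holds here, we say that $S$ is \DEF{tight}; all other components of $G-S$ are then 5-cycles.

We first show that every induced 5-cycle $C$ has at least three vertices with neighbors outside $C$. If not, choose a pair $S\subset V(C)$ that contains all such vertices; there is at least one. If the pair is adjacent, then $\cost(S)\le4$ and $g(C-S)=5$. Otherwise, $\cost(S)\le3$ and $g(C-S)=4$. Both contradict (\ref{eq:cost}).

Suppose that $\deg v\ge4$. By (\ref{eq:cost}), $\deg v=4$ and every component of $G-v$ is a 5-cycle. Each of them contains at least three neighbors of $v$, so $G-v=C_5$, and $G$ has 6 vertices and 9 edges. Since $C_5$ has only one eigenvalue above $\sqrt2$, the graph $G$ has at most two. Since $G$ contains an induced $K_3\cup K_1$, it has at most two eigenvalues below $-\sqrt2$. So $g(G)\ge5$, a contradiction. Hence $\Delta(G)\le3$.

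Suppose that $u$ has degree 1, and let $v$ be its neighbor. Recall that $G$ is not a short path. If $\deg v=2$, then deleting the other neighbor of $v$ splits off $P_2$ at cost at most 2. If $\deg v=3$, then $\{v\}$ is tight, but only two edges join $v$ to the remaining components. Both are impossible, so all degrees are 2 or 3. Also, $G$ is not a cycle: we have $\nu(C_n)\le\lceil n/4\rceil$ by (\ref{eq:interlace}), and $5\lceil n/4\rceil<2n$ for $n\ge3$, $n\ne5$. Observe that a set of at most two vertices, one of which has degree 3, now costs at most 4, and so it cannot split off $P_3$.

Suppose that $u,v$ are adjacent vertices of degree 2, with other neighbors $a$ and $b$, respectively. We may choose them so that $\deg b=3$. Since $\cost(\{a,b\})\ge3$, we have $a\ne b$, and either $\deg a=2$ or $ab\in E(G)$. In both cases the induced path $vua$ has at most one outside neighbor besides $b$, which is impossible. Hence the set $V_2$ of vertices of degree 2 is independent.

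Suppose now that a vertex $v$ has two neighbors $u_1,u_2\in V_2$. Let $u_3$ be its third neighbor, and let $b_1,b_2$ be the other neighbors of $u_1,u_2$; these have degree 3. The set $S=\{b_1,b_2,u_3\}$ splits off the path $u_1vu_2$, so its three vertices are distinct and $\cost(S)\ge5$.
\begin{itemize}
\item Let $\deg u_3=2$, and let $b_3$ be the other neighbor of $u_3$. By symmetry, $b_1,b_2,b_3$ are distinct. Then $\cost(S)\ge5$ forces $b_1b_2\in E(G)$, and by symmetry $b_1b_2b_3$ is a triangle. Thus $G$ has 7 vertices and 9 edges, and Theorem \ref{thm:Mohar} gives $g(G)\ge1$.
\item Let $\deg u_3=3$, so that $e(S)\ge2$. If $e(S)=3$, then $G$ has 6 vertices and 8 edges, and Theorem \ref{thm:Mohar} gives $g(G)\ge4$. If $e(S)=2$, then $S$ is tight, but exactly two edges join $S$ to the remaining components.
\end{itemize}
These contradictions show that any two vertices of $V_2$ are at distance at least 3.

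We have $g(G)=\frac12(5n-|V_2|)-5\nu(G)$, so $V_2\ne\emptyset$ by Theorem \ref{thm:Mohar}. Let $K$ be the graph on $V_2$ in which two vertices are adjacent if their distance in $G$ is 3. For $u\in V_2$, at most four vertices of $G$ are at distance 2 from $u$, and each of them has at most one neighbor in $V_2$. So $\Delta(K)\le4$.

Let $I$ be a largest independent set of $K$. Form a multigraph $G'$ from $G$ by replacing each $u\in I$ with a new edge between its two neighbors, and let $\{X,Y\}$ be a maximum cut of $G'$. Each vertex of $G'$ is incident with at most one edge inside its own part. We claim that $X\cup I$ induces in $G$ a union of short paths. Indeed, the components of $G[X]$ have at most two vertices, and none of them is adjacent to two vertices of $I$. If $u\in I$ has at most one neighbor in $X$, its component is therefore a short path. If both neighbors are in $X$, then the new edge is their only edge inside $X$. They are then isolated in $G[X]$, and the component is $P_3$. The same holds for $Y\cup I$. By (\ref{eq:interlace}),
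$$\nu(G)\le\min\{|X|,|Y|\}\le\tfrac12(n-|I|),$$
and $g(G)\le0$ yields $|I|\le|V_2|/5$. By Brooks' theorem, every component of $K$ other than $K_5$ is 4-colorable. So all components of $K$ are copies of $K_5$.

Let $U$ be the vertex set of one of them, and let $N$ be the set of the ten neighbors of $U$ in $G$. Every $u\in U$ has four vertices at distance 2, and all of them lie in $N$. Hence $G[N]$ is 2-regular, $V(G)=U\cup N$, and $G$ has 15 vertices and 20 edges. Choose an independent set $J\subset N$ of size 4. Then $U\cup J$ induces a union of short paths, so $\nu(G)\le6$ and $g(G)\ge5$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $R(G)>\sqrt2$, then $\nu(G)\ge n/2$ for one of the two choices of $\nu$. Since $|E(G)|\le3n/2$, this gives $g(G)\le0$. By Lemma \ref{lem:potential}, every component of $G$ is a 5-cycle. But then $\nu(G)\le2n/5$, a contradiction. The Heawood graph attains the bound.
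\end{proof}

\section{Fractional average degree}
\label{sect:real}

The conjecture that $\widehat R(d)\le\sqrt{d-1}$ for all real $d\ge2$ \cite{AJZ} has a small counterexample. For large $d$, however, it cannot fail by much.

\begin{theorem}
\label{thm:real}
{\rm (a)} If $\frac{63}{13}\le d<5$, then $\widehat R(d)\ge2>\sqrt{d-1}$.

{\rm (b)} For every real $d\ge57$,
$$\widehat R(d)\le\sqrt{d-1}+\frac1{d-1+\sqrt{d-1}}.$$
\end{theorem}

\begin{proof}
(a) The Petersen graph has eigenvalues $3,1,-2$ with multiplicities $1,5,4$. The Cartesian product $K_4\Box K_4$ has eigenvalues $6,2,-2$ with multiplicities $1,6,9$. Their disjoint union has 26 vertices and 63 edges, so its average degree is $\frac{63}{13}$. Thirteen of its eigenvalues are equal to $-2$, so $\lambda_L=\lambda_{14}=-2$.

(b) We use the notation of Section \ref{sect:general}. Let $\bar d(G)\le d$ and $R(G)>s$, and choose the sign so that at least half of the $x_i$ are at most $-R(G)$. The function $\Gamma$ of Lemma \ref{lem:Gamma} is at least $4s(R(G)-s)$ at these eigenvalues and is nonnegative at the others. Hence $2s(R(G)-s)\le\av\Gamma\le\frac2{s+1}$.
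\end{proof}

\section{Open problems}
\label{sect:open}

In view of Theorem \ref{thm:real}, the conjecture of \cite{AJZ} should be restricted to integers.

\begin{conjecture}
\label{conj}
For every integer $d\ge2$ we have $\widehat R(d)\le\sqrt{d-1}$.
\end{conjecture}

We were not able to prove this in full, and the following questions are left open.

\begin{enumerate}
\item[(1)]
When $d-1$ is a square, the proof in \cite{AJZ} that $\lambda_L\ge-\sqrt{d-1}$ uses only integrality and the first two moments, so it applies to $-A$ as well. Conjecture \ref{conj} thus remains open for those $d$ with $4\le d\le56$ for which $d-1$ is not a square. For the maximum degree, the open cases are the 32 of these values with $d\le40$.
\item[(2)]
Is $\widehat R(d)>\sqrt{d-1}$ for arbitrarily large real numbers $d$?
\item[(3)]
For large integers $d$, are disjoint unions of incidence graphs of projective planes the only graphs with $\bar d(G)\le d$ and $R(G)=\sqrt{d-1}$? Our proof gives no information on this, because eigenvalues equal to $\pm\sqrt{d-1}$ do not enter the product in Lemma \ref{lem:integer}.
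\end{enumerate}

\end{document}
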